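\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Local Generators with Near-Optimal Bias\\ at Linear and Polynomial Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generator $G\colon\Bits^n\to\Bits^m$ is $k$-local if each output bit reads at most $k$ seed bits. Its bias is the largest bias of a nonempty parity of its outputs. For $m=n^s$, spectral methods for XOR instances show that the bias is at least $2^{-n(n/m)^\alpha}$ with $\alpha=2/(k-s)$. It has been open whether this exponent can be attained. The standard XOR-MAJ predicate cannot do better than roughly $4/k$.

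We construct $k$-local generators with $\alpha=(2+o(1))/(k-s)$ as $k$ grows, for every stretch from linear up to $n^{(1/3-o(1))k}$. This determines the best possible bias up to a factor $1+o(1)$ in $\alpha$. The construction places a new predicate on a random hypergraph. The analysis rests on a bound for the number of sparse polynomials over $\F_2$ with non-negligible bias.
\end{abstract}

\tableofcontents

\section{Introduction}

A map $G\colon\Bits^n\to\Bits^m$ is an \emph{$\eps$-biased generator}~\cite{NN93} if, for a uniform seed $x$ and every nonempty $T\subseteq[m]$, the bit $\sum_{j\in T}G_j(x)\bmod 2$ has bias at most $\eps$. It is \emph{$k$-local} if each $G_j$ depends on at most $k$ seed bits. Local pseudorandom generators, usually in the form proposed by Goldreich~\cite{Gol00}, are used in secure computation with constant overhead~\cite{IKOS08} and in indistinguishability obfuscation~\cite{JLS21}. The latter application needs subexponential security. Small bias is necessary for security, and it is one of the few properties of such generators that can be proved unconditionally.

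The basic quantitative problem is to find the smallest bias that is possible for a given locality and stretch. It is convenient to write the bias as $2^{-\Theta(n(n/m)^\alpha)}$ and to call $\alpha$ the \emph{exponent} of the generator. A smaller exponent is better.

Answering a question of Cryan and Miltersen~\cite{CM01}, Mossel, Shpilka and Trevisan~\cite{MST06} gave a $5$-local generator with linear stretch and exponent at most $4$. For large $k$ they obtained $n^{\Omega(\sqrt k)}$ outputs with bias $2^{-n^{1/(2\sqrt k)}}$. Applebaum, Bogdanov and Rosen~\cite{ABR16} and O'Donnell and Witmer~\cite{OW14} analyzed Goldreich's generator at small polynomial stretch. Applebaum and Lovett~\cite{AL18} then showed that the XOR-MAJ predicate gives $n^s$ outputs and subexponentially small bias with locality $O(s)$.

On the side of attacks, there are subexponential algorithms based on guessing~\cite{CDMRR18} and on algebraic relations~\cite{Una23}. Refutation by Kikuchi matrices~\cite{WAM19,GKM22,HKM23,SH26} reaches the exponent $2/(k-2)$, and it applies to distributions that only have small bias~\cite{KPI25,GLY25}. To our knowledge, no construction has matched these attacks. For XOR-MAJ the gap is real, since its exponent is at least about $4/k$ (Appendix~\ref{app:xormaj}).

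\paragraph{Our Work.} We close this gap asymptotically. For a predicate $P\colon\Bits^k\to\Bits$ and a $k$-partite hypergraph $H$ with $m$ edges on the seed positions, let $G_{H,P}$ apply $P$ to each edge.

\begin{mtheorem}\label{thm:main}
For every $\eta\in(0,1/10]$ there is a $k_0$ such that the following holds for all $k\ge k_0$ and $1\le s\le(1/3-\eta)k$. There are a predicate $P\colon\Bits^k\to\Bits$ and a constant $\delta_0>0$ such that, whenever $n\le m\le n^s$, with probability $1-o(1)$ over a random $H$ the generator $G_{H,P}$ has bias at most
\[
2^{-\delta_0\, n\,(n/m)^{2/((1-\eta)k-s)}}.
\]
\end{mtheorem}

The matching lower bound holds for arbitrary hypergraphs, with a different predicate allowed at each output. It is a combination of known arguments, and we prove it in Section~\ref{sec:lower} in the form that we need.

\begin{mtheorem}\label{thm:lower}
For every $k\ge4$ there is a $C$ such that the following holds for all large $n$. If $Cn\le m\le n^{k/3}$ and $s=\log m/\log n$, then every $k$-local generator $G\colon\Bits^n\to\Bits^m$ has bias at least $2^{-n(n/m)^{2/(k-s)}}$.
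\end{mtheorem}

Together the two theorems give the optimal bias in each regime below. Here $o(1)$ tends to $0$ as $k\to\infty$.
\begin{center}
\begin{tabular}{ll}
Number of outputs & Optimal bias\\ \hline\\[-2ex]
$cn$, with $c$ a sufficiently large constant & $2^{-n/c^{(2+o(1))/k}}$\\[.5ex]
$n^s$, with $s>1$ fixed & $2^{-n^{1-(2+o(1))(s-1)/k}}$\\[.5ex]
$n^{\sigma k}$, with $0<\sigma<1/3$ fixed & $2^{-n^{(1-3\sigma)/(1-\sigma)+o(1)}}$
\end{tabular}
\end{center}

The predicate is explicit, but the hypergraph is random, as in~\cite{ABR16,OW14,AL18}. Our proof allows $\eta=2^{-\Omega(\sqrt{\log k})}$. We do not determine the exact exponent for any fixed $k$.

\subsection{Proof overview}

Three attacks dictate the shape of the predicate. First, more than $n^d$ outputs of $\F_2$-degree $d$ are linearly dependent, so $P$ needs degree about $s$. Second, if $P$ correlates with a parity of $r$ inputs, then a Kikuchi matrix forces the exponent to be at least about $2/r$. Siegenthaler's inequality~\cite{Sie84} gives $r\le k-\deg P$, and this is the source of the bound $2/(k-s)$. Third, if fixing $i$ inputs makes $P$ affine, then guessing a part of the seed forces the exponent to be at least $1/i$. So $P$ should have no Fourier weight below level roughly $k-s$, and it should stay nonlinear after any $(k-s)/2$ inputs are fixed.

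\paragraph{The predicate.} Write $P=x_1+\dots+x_k+g$. The first requirement says that $g$ has Fourier degree at most $s+o(k)$. The obvious functions of Fourier degree $d$ are decision trees of depth $d$. These become constant after $d$ inputs are fixed, so they cannot give an exponent below about $3/k$. We need a function whose Fourier degree is a small fraction of $k$, but which survives the fixing of half of its inputs. We obtain it by iterating a gadget that halves the ratio of Fourier degree to arity and stays nonconstant until almost all of its inputs are fixed.

\paragraph{Warmup: short tests.} Let $M=n(n/m)^{1/(q-1)}$, where $q\approx(k-s)/2$. In a random hypergraph, any set of at most $\delta M$ edges contains an edge that shares fewer than $2q$ variables with the others. If $P$ has no Fourier weight below level $2q$, then the corresponding parity is exactly unbiased. This part of the argument is standard~\cite{MST06,ABR16,AL18}.

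\paragraph{Long tests.} A long test is a polynomial $f$ with up to about $n^s$ monomials. A natural way to bound its bias is to fix most of the variables so that many disjoint monomials are left isolated. This cannot reach the bias $2^{-M}$ at high stretch. We would have to keep $M$ variables free, and monomials of degree about $s$ are far from isolated on such a set.

We count instead. If $f$ has bias at least $2^{-\ell}$, then its partial derivatives in any one part of the hypergraph all vanish on a set $Z$ of density $2^{-\ell}$. There is a set $W$ of $O(\ell)$ variables such that every nonzero low-degree polynomial avoiding $W$ is often nonzero on $Z$. A few random points of $Z$ therefore determine the portion of $f$ that avoids $W$, once the rest of $f$ is known. Each point costs only $\ell$ bits to find. Hence there are very few possibilities for this portion, and a random hypergraph contains none of the large ones.

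It follows that a constant fraction of the edges of the test meet a small set of variables. We fix those variables without decreasing the bias, and repeat. An edge has only $k$ variables, so we reach a contradiction after a constant number of rounds.

\subsection{Discussion: relation to earlier techniques}

Applebaum and Lovett~\cite{AL18} identified Fourier weight on low levels and $\F_2$-degree under restrictions as the two properties that govern linear tests. Definition~\ref{def:robust} is a refinement of their conditions. Our gadget is built from Tarannikov's pairs of quasilinear variables~\cite{Tar00}, and its four-input case is Ambainis's function~\cite{Amb06}. Composition was used to separate Fourier degree from the size of the smallest certificate in~\cite{OSTWZ14}. Here we also need that certificate to contain a constant fraction of all the inputs.

For quadratic polynomials, bias is governed by rank, and our strategy parallels the count of sparse low-rank matrices in the minrank lower bound of Golovnev, Regev and Weinstein~\cite{GRW18}. Lemma~\ref{lem:count} supplies such a count in every degree. It uses the footprint bound~\cite{GH00}, which was applied to dense sets by Nie and Wang~\cite{NW15}.

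Our results concern linear tests only. We make no claim that this predicate resists algebraic attacks.

\section{Preliminaries}

\subsection{Basic notation}

Polynomials are multilinear and over $\F_2$. We identify a monomial with its set of variables, and constants have degree $0$. We write $\bias(f)=|\E_x(-1)^{f(x)}|$, and $\partial_zf$ for the coefficient of the variable $x_z$ in $f$. A \emph{restriction} $\rho$ on a set $K$ fixes the variables in $K$, and $f|_\rho$ is the resulting polynomial. For every $K$, some restriction on $K$ satisfies $\bias(f|_\rho)\ge\bias(f)$.

For $P\colon\Bits^k\to\Bits$, let $\widehat P(S)=\E_x(-1)^{P(x)+\sum_{i\in S}x_i}$. The \emph{Fourier degree} of $P$ is the largest $|S|$ with $\widehat P(S)\ne0$. It is submultiplicative under composition. If $\rho$ is a restriction on $K$, then
\begin{equation}\label{eq:restrict}
\E(-1)^{P|_\rho}=\sum_{S\subseteq K}\pm\widehat P(S).
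\end{equation}

\subsection{Local generators and hypergraphs}

Let $V_1,\dots,V_k$ be disjoint sets of $N=\lfloor n/k\rfloor$ seed positions, and let $V$ be their union. A \emph{random hypergraph} $H$ consists of independent uniform edges $e_1,\dots,e_m\in V_1\times\dots\times V_k$. We refer to edges by their indices. The $j$th output of $G_{H,P}$ is $P_j=P(x_{e_j})$, and the \emph{test} $T\subseteq[m]$ is the polynomial $f_T=\sum_{j\in T}P_j$.

A polynomial is \emph{partite} if each of its monomials has at most one variable from each $V_p$. All tests and their restrictions are partite. The \emph{level} of an edge with respect to $K\subseteq V$ is the number of its variables that lie in $K$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$.

\subsection{Two facts about polynomials}

Order monomials by degree, and lexicographically within each degree.

\begin{fact}[Footprint bound]\label{fact:foot}
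If $f_1,\dots,f_r$ are nonzero, have degree at most $k$, and have pairwise disjoint leading monomials, then $\Pr_x[f_1(x)=\dots=f_r(x)=0]\le(1-2^{-k})^r$.
\end{fact}
\begin{proof}
On the common zero set, a monomial that contains one of the leading monomials equals a sum of smaller monomials. So the functions on this set are spanned by the monomials that contain none of them. These form at most a $(1-2^{-k})^r$ fraction of all monomials.
\end{proof}

\begin{fact}[Siegenthaler~\cite{Sie84}]\label{fact:sieg}
If $P\colon\Bits^k\to\Bits$ has degree $d\ge2$, then $|\widehat P(S)|\ge2^{-k}$ for some $S$ with $|S|\le k-d$.
\end{fact}
\begin{proof}
Set the variables outside a monomial of degree $d$ to zero. The restricted function has an odd number of ones, so it is unbalanced. Apply \eqref{eq:restrict}, and note that Fourier coefficients are multiples of $2^{-k}$.
\end{proof}

\section{A Generator with Near-Optimal Bias}\label{sec:main}

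This section proves Theorem~\ref{thm:main} from three lemmas. We begin with the property of the predicate that the analysis uses.

\begin{definition}[Robust predicate]\label{def:robust}
Let $q\ge2$ be an integer, and let $1\le s<q$ and $c\ge2$. Put
\[
s_i=1+(s-1)(1-i/q)\quad(0\le i\le q),\qquad t=\lceil s/c\rceil+1 .
\]
A predicate $P\colon\Bits^k\to\Bits$ is \emph{$(q,s,c)$-robust} if it has the following two properties.
\begin{enumerate}
\item[(R1)] $\widehat P(S)=0$ whenever $|S|<2q$.
\item[(R2)] Let $\rho$ fix exactly $i\le q$ inputs, and let $A_1,\dots,A_t$ be sets of at most $2s_i+c$ inputs each. Then $P|_\rho$ has a monomial of degree at least $s_i+c$ that is contained in none of $A_1,\dots,A_t$.
\end{enumerate}
\end{definition}

\begin{lemma}[Robust predicates exist]\label{lem:pred}
For $\eta,k,s$ as in Theorem~\ref{thm:main}, there is a $(q,s,c)$-robust predicate on $k$ inputs with $q=\lceil((1-\eta)k-s)/2\rceil+1$ and $c=\eta^2k/20$.
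\end{lemma}

\paragraph{Setup.} Fix a $(q,s,c)$-robust predicate $P$, and let $n\le m\le n^s$. Define
\[
M=n(n/m)^{1/(q-1)},\qquad \ell=\delta^4M .
\]
Since $s<q$, we have $M\ge n^{\Omega(1)}$. Here and in Section~\ref{sec:long}, implied constants depend only on $k,q,s,c$. The constant $\delta>0$ is sufficiently small in terms of these, and $n$ is sufficiently large in terms of all of them.

Suppose that $|K|\le\delta^2M$ and $i\le q$. The probability that $i$ given coordinates of a random edge all lie in $K$ is at most
\begin{equation}\label{eq:level}
(|K|/N)^i\le(M/n)^i=\frac nm\Big(\frac mn\Big)^{1-i/(q-1)}\le\frac{n^{s_i}}m .
\end{equation}

\begin{lemma}[Short tests]\label{lem:short}
With high probability, both of the following hold.
\begin{enumerate}
\item[(1)] $\bias(f_T)=0$ for every nonempty $T$ with $|T|\le\delta M$.
\item[(2)] For every $K$ with $|K|\le\delta^2M$, at most $|K|$ edges have level greater than $q$.
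\end{enumerate}
\end{lemma}

\begin{lemma}[Long tests]\label{lem:long}
There is a $\beta>0$, independent of $\delta$, such that the following holds with high probability. Let $|K|\le\delta^2M$, let $\rho$ be a restriction on $K$, and let $|T|>\delta M$. If $\bias(f_T|_\rho)\ge2^{-\ell}$, then some set $K'\subseteq V\setminus K$ of size $O(\delta^3M)$ meets at least $\beta|T|$ edges of $T$.
\end{lemma}

Lemmas~\ref{lem:pred} and~\ref{lem:short} are proved below, and Lemma~\ref{lem:long} is proved in Section~\ref{sec:long}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P$ from Lemma~\ref{lem:pred}, and assume the conclusions of Lemmas~\ref{lem:short} and~\ref{lem:long}. Suppose that $\bias(f_T)\ge2^{-\ell}$ for some nonempty $T$. Then $|T|>\delta M$.

Start with $K=\emptyset$. In each round, apply Lemma~\ref{lem:long}, add $K'$ to $K$, and extend $\rho$ to $K'$ without decreasing the bias. We can run $\lfloor k/\beta\rfloor+1$ rounds, because throughout them $|K|=O(\delta^3M)\le\delta^2M$. Each round increases the sum of the levels of the edges in $T$ by at least $\beta|T|$. This sum is at most $k|T|$, which is a contradiction.

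So the bias of $G_{H,P}$ is less than $2^{-\delta^4M}$. The theorem follows because $1/(q-1)\le2/((1-\eta)k-s)$.
\end{proof}

\subsection{Constructing the predicate: proof of Lemma~\ref{lem:pred}}

For any number of Boolean inputs, let $F(y_1,\dots,y_B)$ be $0$ if the number of ones is divisible by $3$, and $1$ otherwise.

\begin{claim}\label{cl:mod3}
Let $g_1,\dots,g_B$ be polynomials in disjoint sets of variables, and let $J\subseteq[B]$ with $|J|\ge2$. For each $b\in J$, let $I_b$ be a nonempty monomial of $g_b$. Then for every $b_0\in J$, at least one of $\bigcup_{b\in J}I_b$ and $\bigcup_{b\in J\setminus\{b_0\}}I_b$ is a monomial of $F(g_1,\dots,g_B)$.
\end{claim}
\begin{proof}
Let $\omega\in\F_4$ have order $3$, and let $\Tr(a)=a+a^2$. Then $\Tr(\omega^r)=0$ exactly when $3\mid r$. Also, $\omega^y=1+\omega^2y$ for $y\in\Bits$. Hence
\[
F(g_1,\dots,g_B)=\Tr\prod_b(1+\omega^2g_b).
\]
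The coefficient of $\bigcup_{b\in J}I_b$ is therefore $\Tr(\omega^r)$, where $r=2|J|+|\{b\notin J:g_b(0)=1\}|$. Removing $b_0$ from $J$ decreases $r$ by $1$ or $2$, so the two coefficients cannot both vanish.
\end{proof}

For an integer $D\ge1$, define the gadget
\[
\Phi(y,y')=y_1+\dots+y_D+F(y_1+y'_1,\dots,y_D+y'_D),\qquad y,y'\in\Bits^D,
\]
where the sums are modulo $2$. Each character in the Fourier expansion of $\Phi$ contains exactly one of $y_b,y_b'$ for each $b$. So $\Phi$ has Fourier degree $D$, and it clearly has degree at most $D$. Let $\Gamma_0(x)=x$, and let $\Gamma_{\nu+1}$ be $\Phi$ applied to $2D$ copies of $\Gamma_\nu$ on disjoint variables. Then $\Gamma_\nu$ has $(2D)^\nu$ inputs, and both its degree and its Fourier degree are at most $D^\nu$.

\begin{claim}\label{cl:gadget}
If $\rho$ fixes $i$ inputs of $\Gamma_\nu$, then $\deg(\Gamma_\nu|_\rho)\ge(1-2\nu/D)D^\nu-2^{-\nu}i$.
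\end{claim}
\begin{proof}
The case $\nu=0$ is clear. For the inductive step, let $y_b,y'_b$ be the restricted copies of $\Gamma_\nu$, and put $u_b=y_b+y_b'$. Since $\deg u_b=\max(\deg y_b,\deg y'_b)$, induction gives
\[
\sum_b\deg u_b\ \ge\ \frac12\sum_b(\deg y_b+\deg y_b')\ \ge\ (1-2\nu/D)D^{\nu+1}-2^{-\nu-1}i .
\]
It suffices to show that $\deg(\Gamma_{\nu+1}|_\rho)\ge\sum_b\deg u_b-2D^\nu$. This is trivial if at most two of the $u_b$ are nonconstant. Otherwise, apply Claim~\ref{cl:mod3} to monomials of maximum degree of all the nonconstant $u_b$. We obtain a monomial of $F(u_1,\dots,u_D)$ of degree at least $\sum_b\deg u_b-D^\nu$. It involves at least two of the $u_b$, so $\sum_by_b$ does not cancel it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pred}]
For large $k$ we have $s<q$ and $c\ge2$. Let $d=s+\eta k/2$, so that $\eta k/2\le d\le k/3$. Let $\nu$ be the largest integer with $2^\nu d\le k$. Then
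\[
\nu\ge1,\qquad 2^\nu\le2/\eta,\qquad 2^\nu d>k/2 .
\]
Put $D=\lceil200\nu/\eta\rceil$, $v=(2D)^\nu$ and $B=\lfloor d/D^\nu\rfloor$. Both $v$ and $t$ are bounded in terms of $\eta$, since $t\le10/\eta^2$. As $Bv\le2^\nu d\le k$, we can choose disjoint blocks $x^{(1)},\dots,x^{(B)}$ of $v$ inputs each and define
\[
P(x)=x_1+\dots+x_k+F\big(\Gamma_\nu(x^{(1)}),\dots,\Gamma_\nu(x^{(B)})\big).
\]
The last term has Fourier degree at most $BD^\nu\le d$. So $\widehat P(S)=0$ for $|S|<k-d$. For large $k$ we have $2q\le(1-\eta)k-s+4\le k-d$, which proves (R1).

For (R2), let $w=(1-2\nu/D)Bv$. For large $k$ we have $w\ge2^\nu d-\eta k/50$. We claim that
\begin{equation}\label{eq:margin}
w-i-2^\nu s_i\ \ge\ \eta k/3\ \ge\ 2^\nu c+(t+1)v\qquad(0\le i\le q).
\end{equation}
The left side is linear in $i$. At $i=0$ it is at least $2^\nu\eta k/2-\eta k/50$. At $i=q$ it is at least $\eta k/2-\eta k/50-2-2/\eta$, because $w>k/2-\eta k/50$ and $q\le(1-\eta)k/2+2$. This gives the first inequality for large $k$. The second holds for large $k$ because $2^\nu c\le\eta k/10$.

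Now let $\rho$ fix $i\le q$ inputs, of which $i_b$ lie in block $b$. Let $g_b$ be the restricted copy of $\Gamma_\nu$ on that block. Claim~\ref{cl:gadget} gives
\[
\sum_b\deg g_b\ge2^{-\nu}(w-i).
\]
It also shows that at least $(1-2\nu/D)v-i_b$ variables appear in $g_b$, since fixing all the variables that appear makes $g_b$ constant. So at least $w-i$ variables appear in total.

Let $A_1,\dots,A_t$ be as in (R2). By \eqref{eq:margin} and $\nu\ge1$, each $A_r$ misses at least $(t+1)v$ of the variables that appear, and these lie in at least $t+1$ blocks. We can therefore choose distinct blocks $b_0,b_1,\dots,b_t$ such that $g_{b_0}$ is nonconstant and, for $r\ge1$, the polynomial $g_{b_r}$ has a monomial $I_{b_r}\not\subseteq A_r$. For every other nonconstant $g_b$, including $g_{b_0}$, let $I_b$ be a monomial of maximum degree.

Claim~\ref{cl:mod3} yields a monomial of $F(g_1,\dots,g_B)$ that contains $I_{b_1},\dots,I_{b_t}$ and has degree at least
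\[
2^{-\nu}(w-i)-(t+1)D^\nu=2^{-\nu}\big(w-i-(t+1)v\big)\ge s_i+c .
\]
Its degree exceeds $1$, so it is also a monomial of $P|_\rho$. It is contained in no $A_r$.
\end{proof}

\subsection{Short tests: proof of Lemma~\ref{lem:short}}

We show that, with high probability, every set of $\tau$ edges with $1\le\tau\le\delta M$ covers more than $(k-q)\tau$ variables. Expose the $k\tau$ coordinates of a fixed set of edges one at a time. Each repeats an earlier variable with conditional probability at most $\tau/N$. The probability that some set of $\tau$ edges has $q\tau$ repeats is at most
\[
\Big(\frac{em}\tau\Big)^\tau2^{k\tau}\Big(\frac\tau N\Big)^{q\tau}\le\Big(O(1)\cdot(\tau/M)^{q-1}\Big)^\tau ,
\]
where we used $M^{q-1}=n^q/m$. For small $\delta$, the sum over $\tau\le\delta M$ is $O(1/M)$.

For (1), let $|T|=\tau$. A variable that lies in $a\ge2$ edges of $T$ accounts for $a-1\ge a/2$ repeats. So some edge $j\in T$ shares fewer than $2q$ variables with the other edges of $T$. Fix all variables except those that lie in $e_j$ alone. By (R1) and \eqref{eq:restrict}, $P_j$ is still unbiased, and the other outputs in $T$ are constant.

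For (2), any $\tau=|K|+1$ edges of level greater than $q$ would cover at most $|K|+(k-q-1)\tau<(k-q)\tau$ variables. \qed

\section{Long Tests: Proof of Lemma~\ref{lem:long}}\label{sec:long}

The proof uses two lemmas. The first does not involve the hypergraph. It says that there are few ways to complete a given polynomial to a biased one, outside a small exceptional set of variables.

\begin{lemma}[Few biased polynomials]\label{lem:count}
One can assign to every partite polynomial $f$ with $\bias(f)\ge2^{-\ell}$ a set $W(f)\subseteq V$ of size $O(\ell)$, with $W(f+1)=W(f)$, so that the following holds. Given a partite polynomial $g$, a set $W\subseteq V$ and a number $\Delta\ge1$, let $\cH(g,W,\Delta)$ be the set of partite polynomials $h$ such that
\begin{enumerate}
\item[(1)] $h$ has no constant term and no variable from $W$,
\item[(2)] every variable lies in at most $\Delta$ monomials of $h$, and
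\item[(3)] $\bias(g+h)\ge2^{-\ell}$ and $W(g+h)\subseteq W$.
\end{enumerate}
Then $|\cH(g,W,\Delta)|\le n^{O(\ell\Delta)}$.
\end{lemma}

The second lemma controls cancellation between edges.

\begin{lemma}[Private monomials]\label{lem:private}
With high probability, the following holds for every $K$ with $|K|\le\delta^2M$, every restriction $\rho$ on $K$, and every $i\le q$. For all but $O(\delta^2M)$ of the edges $j$ of level exactly $i$, the polynomial $P_j|_\rho$ has a monomial $I_j$ of degree at least $s_i+c$ that is contained in no other edge of level at least $i$.
\end{lemma}

We prove these in Sections~\ref{sec:count} and~\ref{sec:private}, after deducing Lemma~\ref{lem:long}.

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Put
\[
\Lambda=2^{k+3},\qquad \mu=\frac1{8(q+1)\Lambda^q},\qquad \beta=\frac\mu{2s}.
\]
For an integer $\tau>\delta M$, let $\Delta=2^k\tau/(\delta^3M)$ and $u=\lceil\mu\tau\rceil$. Let $\mathcal B_\tau$ be the event that there exist
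\begin{enumerate}
\item[(a)] sets $K,W$ of size at most $\delta^2M$, a restriction $\rho$ on $K$, and an integer $i\le q$;
\item[(b)] a set $J\subseteq[m]$ with $|J|<\beta\tau$;
\item[(c)] a polynomial $h\in\cH(f_J|_\rho,W,\Delta)$ with at most $2^k\tau$ monomials;
\item[(d)] $u$ distinct monomials of $h$, each disjoint from $K$ and of degree at least $s_i+c$, that are contained respectively in $u$ distinct edges outside $J$, each of level at least $i$.
\end{enumerate}

\paragraph{The events $\mathcal B_\tau$ are unlikely.} There are $n^{O(\delta^2M)}\le n^{O(\delta\tau)}$ choices in (a), and at most $(m+1)^{\beta\tau}\le2^\tau n^{\mu\tau/2}$ choices in (b). Fix them, and expose the edges in $J$. This determines $f_J|_\rho$. By Lemma~\ref{lem:count}, there are then $n^{O(\ell\Delta)}=n^{O(\delta\tau)}$ choices in (c).

In (d), there are $2^{O(\tau)}$ choices for the set of monomials and at most $m^u$ choices for the indices of the edges. These edges are independent of everything exposed so far. By \eqref{eq:level}, each contains its monomial and has level at least $i$ with probability at most
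\[
N^{-(s_i+c)}\cdot2^k\,n^{s_i}/m=O(n^{-c}/m).
\]
Since $c\ge2$, we obtain
\[
\Pr[\mathcal B_\tau]\le2^{O(\tau)}\,n^{O(\delta\tau)+\mu\tau/2-2\mu\tau}\le n^{-\mu\tau}.
\]
So with high probability no $\mathcal B_\tau$ occurs. Assume this, together with the conclusions of Lemmas~\ref{lem:short} and~\ref{lem:private}.

\paragraph{The set $K'$.} Let $K,\rho,T$ be as in the lemma, and write $\tau=|T|$ and $f=f_T|_\rho$. Let $W$ consist of $W(f)$ and all variables that lie in more than $\tau/(\delta^3M)$ edges of $T$. Then $|W|\le O(\ell)+k\delta^3M=O(\delta^3M)$. Put $K'=W\setminus K$, and let $J$ be the set of edges of $T$ that meet $K'$.

Suppose that $|J|<\beta\tau$. We show that $\mathcal B_\tau$ occurs. Let $h$ be $f_{T\setminus J}|_\rho$ with its constant term removed. It has at most $2^k\tau$ monomials and no variable from $K\cup W$. Each variable lies in at most $\Delta$ of its monomials, and $f_J|_\rho+h$ differs from $f$ by a constant. So $h$ satisfies (c).

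\paragraph{Finding the monomials in (d).} Let $T_i$ be the set of edges of $T$ of level exactly $i$. By Lemma~\ref{lem:short}(2), $\sum_{i\le q}|T_i|\ge\tau/2$. Choose $i\le q$ to maximize $|T_i|\Lambda^{-i}$. Then
\[
|T_i|\ge\frac\tau{2(q+1)\Lambda^q}=4\mu\tau,\qquad\sum_{i'<i}|T_{i'}|\le\frac{2|T_i|}\Lambda .
\]
Discard three groups of edges from $T_i$.
\begin{itemize}
\item The exceptional edges of Lemma~\ref{lem:private}. There are $O(\delta\tau)\le|T_i|/4$ of them.
\item The edges in $J$. There are fewer than $\beta\tau\le|T_i|/4$ of them.
\item The remaining edges $j$ for which $I_j$ is contained in an edge of $T$ of level less than $i$. The monomials $I_j$ are distinct, and an edge has $2^k$ subsets. So there are at most $2^{k+1}|T_i|/\Lambda=|T_i|/4$ of them.
\end{itemize}
At least $\mu\tau$ edges $j$ are left. For each of them, $I_j$ is contained in no other edge of $T$, so it is a monomial of $h$. This gives (d), a contradiction. Hence $|J|\ge\beta\tau$.
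\end{proof}

\subsection{Counting biased polynomials: proof of Lemma~\ref{lem:count}}\label{sec:count}

Put $\theta=2^{-k-2}$.

\begin{claim}\label{cl:dense}
For every $Z\subseteq\Bits^V$ of density at least $2^{-\ell}$ there is a set $W_Z$ of at most $k\ell/\theta$ variables with the following property. Every nonzero polynomial of degree at most $k$ that has no variable from $W_Z$ is nonzero on at least a $\theta$ fraction of $Z$.
\end{claim}
\begin{proof}
Call a nonzero polynomial of degree at most $k$ \emph{rare} if it is nonzero on less than a $\theta$ fraction of $Z$. A rare polynomial is nonconstant. Take a maximal family $f_1,\dots,f_r$ of rare polynomials with pairwise disjoint leading monomials, and let $W_Z$ be the union of these monomials. By maximality, every rare polynomial has a variable from $W_Z$.

It remains to bound $r$. Let $X(x)$ be the number of the $f_a$ that vanish at $x$. Then $2^{X(x)}$ is the number of subfamilies that vanish at $x$. Fact~\ref{fact:foot}, applied to each subfamily, gives
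\[
\E_x2^{X}\le(2-2^{-k})^r\le2^{(1-2\theta)r}.
\]
The mean of $X$ on $Z$ is at least $(1-\theta)r$, so Jensen's inequality gives $\E_x2^X\ge2^{-\ell}2^{(1-\theta)r}$. Hence $r\le\ell/\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix a choice of $W_Z$ for each $Z$. For a partite $f$ and $p\in[k]$, let
\[
Z_p(f)=\{x:\partial_zf(x)=0\text{ for all }z\in V_p\}.
\]
Once the variables outside $V_p$ are fixed, $f$ is affine, and it is unbiased unless all these derivatives vanish. So $Z_p(f)$ has density at least $\bias(f)$. Define $W(f)=\bigcup_pW_{Z_p(f)}$. This set has size $O(\ell)$ and does not depend on the constant term of $f$.

Now fix $g,W,\Delta$. Let $\mathcal R$ be the set of nonzero polynomials of degree at most $k$ that have at most $2\Delta$ monomials and no variable from $W$. Then $|\mathcal R|\le n^{O(\Delta)}$. Put $L=\lceil\theta^{-1}\ln(2k|\mathcal R|)\rceil=O(\Delta\log n)$. For each $p\in[k]$, draw a list $X_p$ of $L$ points of $\Bits^V$, all uniform and independent.

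For $h\in\cH(g,W,\Delta)$, let $E_h$ be the event that, for every $p$, the list $X_p$ lies in $Z_p(g+h)$ and no member of $\mathcal R$ vanishes on all of $X_p$. The containments all hold with probability at least $2^{-k\ell L}$. Conditioned on them, the points of $X_p$ are independent and uniform in $Z_p(g+h)$. Since $W(g+h)\subseteq W$, Claim~\ref{cl:dense} shows that the second requirement then fails with probability at most $k|\mathcal R|(1-\theta)^L\le1/2$. Therefore
\[
\Pr[E_h]\ge2^{-k\ell L-1}.
\]

The events $E_h$ are pairwise disjoint. Indeed, let $h\ne h'$. They have no constant terms, so $\partial_z(h+h')\ne0$ for some $p$ and some $z\in V_p$. This derivative belongs to $\mathcal R$. If both $E_h$ and $E_{h'}$ held, then
\[
\partial_z(h+h')=\partial_z(g+h)+\partial_z(g+h')
\]
would vanish on all of $X_p$, which is a contradiction. We conclude that $|\cH(g,W,\Delta)|\le2^{k\ell L+1}=n^{O(\ell\Delta)}$.
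\end{proof}

\subsection{Controlling cancellation: proof of Lemma~\ref{lem:private}}\label{sec:private}

Fix $K$ and $i$. Form a graph whose nodes are the edges of $H$ of level at least $i$. Link two nodes if they have at least $s_i+c$ common variables outside $K$. Call the link \emph{heavy} if they have more than $2s_i+c$. A component is \emph{bad} if it has more than $t$ nodes or contains a heavy link.

Let $j$ have level exactly $i$ and lie in a component that is not bad. Each of the fewer than $t$ other nodes of the component shares at most $2s_i+c$ variables outside $K$ with $j$. By (R2), $P_j|_\rho$ has a monomial of degree at least $s_i+c$ that is contained in none of them. No other edge of level at least $i$ contains this monomial, because such an edge would be linked to $j$. So it suffices to show that the bad components contain $O(\delta^2M)$ nodes in total.

Suppose that they contain $u$ nodes. Choose a rooted spanning tree of each bad component, containing a heavy link if the component has one. Record the following data:
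\begin{itemize}
\item the shape of the resulting forest;
\item for each node, $i$ coordinates at which it lies in $K$;
\item for each non-root node, the coordinates at which it shares a variable outside $K$ with its parent.
\end{itemize}
The two sets of coordinates at a node are disjoint. There are $2^{O(u)}$ possible records.

For a given record, sum over the assignments of distinct indices in $[m]$ to the nodes, and expose the edges from the roots down. By \eqref{eq:level}, a root contributes a factor of at most $n^{s_i}$. A non-root node contributes $O(n^{-c})$, and $O(n^{-s_i-c})$ if its link to its parent is heavy.

Put $a=c/(t+1)$, and consider a tree with $w$ nodes. If $w>t$, then $s_i\le s\le c(t-1)$ shows that its total power of $n$ is at most $-c(w-t)\le-aw$. If it has a heavy link, then the power is at most $-c(w-1)\le-aw$. So the probability that the bad components contain exactly $u$ nodes is at most $(O(n^{-a}))^u$.

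Summing over $u\ge6\delta^2M/a$ gives at most $n^{-3\delta^2M}$. There are at most $(q+1)n^{2\delta^2M}$ pairs $(K,i)$, so a union bound completes the proof. \qed

\section{Kikuchi Matrix Proof of the Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The matrix is that of~\cite{WAM19}, normalized by degrees as in~\cite{HKM23}. Such matrices were used to rule out local encodings in~\cite{AGKM23}. The observation that their trace moments only require small bias appears in~\cite{KPI25,GLY25}. In this section implied constants depend only on $k$.

\begin{lemma}\label{lem:kikuchi}
For every $k$ there is a $C_1$ such that the following holds. Let $1\le h\le k$ and $2h\le\ell\le n/2$ be integers. Suppose that a $k$-local generator on $n$ bits has $m'$ outputs that each have a nonzero Fourier coefficient on a set of size at most $2h$. If $m'(\ell/n)^h\ge C_1\ell\log(en/\ell)$, then its bias is at least $2^{-O(\ell\log(en/\ell))}$.
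\end{lemma}
\begin{proof}
Let $\eps$ be the bias, and write $\chi_S(x)=(-1)^{\sum_{z\in S}x_z}$. Add $2h$ dummy seed bits that are fixed to $0$, and use them to pad each of the given sets to a set $S_j$ of size exactly $2h$. For a suitable choice of signs, the variables $Y_j=\pm(-1)^{G_j(x)}$ satisfy $\E[Y_j\chi_{S_j}(x)]\ge\kappa:=2^{-k}$.

Form a multigraph on the $\ell$-subsets of the $n+2h$ positions by joining $A$ and $B$ with an edge labelled $j$ whenever $A\mathbin\triangle B=S_j$. Each label forms a matching that covers an $\Omega((\ell/n)^h)$ fraction of the vertices. Pass to a nonempty subgraph of minimum degree $d_0=\Omega(m'(\ell/n)^h)$, and let $R$ be its number of vertices.

Let $\mathsf D$ be the degree matrix of this subgraph. Let $\mathsf A$ be its adjacency matrix, with an edge labelled $j$ weighted by $Y_j$. Put $\mathsf K=\mathsf D^{-1/2}\mathsf A\mathsf D^{-1/2}$. The vector $\phi=(\chi_A(x))_A$ satisfies $\E[\phi^\top\mathsf A\phi]\ge\kappa\,\tr\,\mathsf D$ and $\phi^\top\mathsf D\phi=\tr\,\mathsf D$. Hence $\E\|\mathsf K\|\ge\kappa$, and $\E\,\tr\,\mathsf K^{2p}\ge\kappa^{2p}$ for every integer $p\ge1$.

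On the other hand, $\tr\,\mathsf K^{2p}$ is a sum over closed walks of length $2p$. Each walk contributes its probability under the simple random walk, times the product of the $Y_j$ along it. If some label occurs an odd number of times, then this product has expectation at most $\eps$ in absolute value. Otherwise at least $p$ steps reuse an earlier label. A step does so with conditional probability at most $2p/d_0$. Thus
\[
\kappa^{2p}\le R\big((8p/d_0)^p+\eps\big).
\]
Take $p=\lceil\log_2R\rceil+1=O(\ell\log(en/\ell))$. For large $C_1$ we have $8p/d_0\le\kappa^2/2$, and so $\eps\ge\kappa^{2p}/(2R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=\lfloor s\rfloor\ge1$. The polynomials of degree at most $d$ form a space of dimension less than $3m/4$. If $3m/4$ outputs lie in this space, then some nonempty sum of outputs is zero, and the bias is $1$. Otherwise at least $m/4$ outputs have degree at least $d+1$. By Fact~\ref{fact:sieg}, each has a nonzero Fourier coefficient on a set of size at most $k-d-1\le2h$, where $h=\lfloor(k-d)/2\rfloor$. Note that $0\le h-1<(k-s-1)/2$.

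Let $\lambda=(n/m)^{2/(k-s)}$, which is as small as we wish when $C$ is large. Take $\ell=\lfloor\lambda^{1+1/k}n\rfloor$. Since $s\le k/3$, we have $\lambda\ge n^{-1+3/k}$, and so $\ell\ge n^{2/k}-1$. Moreover,
\[
\frac mn\Big(\frac\ell n\Big)^{h-1}=\Omega\big(\lambda^{-(k-s)/2+(1+1/k)(k-s-1)/2}\big)=\Omega(\lambda^{-1/k}),
\]
while $\log(en/\ell)=O(\log(e/\lambda))$. For small $\lambda$, Lemma~\ref{lem:kikuchi} therefore applies with $m'\ge m/4$. It gives bias at least $2^{-O(\lambda^{1+1/k}n\log(e/\lambda))}\ge2^{-\lambda n}$.
\end{proof}

\appendix
\section{The Exponent of XOR-MAJ}\label{app:xormaj}

This appendix shows that a sharper analysis of XOR-MAJ could not have given Theorem~\ref{thm:main}. The attack is a form of guess-and-determine (compare~\cite{CDMRR18}).

\begin{proposition}\label{prop:guess}
Suppose that some restriction of $i\ge1$ inputs makes $P$ affine, and let $m\ge8n$. With high probability, $G_{H,P}$ has bias at least $2^{-O(1+n(n/m)^{1/i})}$.
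\end{proposition}
\begin{proof}
Let $K$ consist of $\lceil(8n/m)^{1/i}N\rceil$ variables from each of the $i$ corresponding parts. With high probability, at least $4n$ edges have all $i$ of these coordinates in $K$. Keep $4n$ such outputs.

With probability $2^{-|K|}$, every variable of $K$ takes the value that the restriction prescribes for its part. The $4n$ outputs then lie in a fixed affine subspace of codimension at least $3n$. An $\eps$-biased distribution gives such a subspace probability at most $2^{-3n}+\eps$. Hence $\eps\ge2^{-|K|-1}$.
\end{proof}

Let $P$ be the sum of a parity of $a\ge1$ inputs and a majority of $b$ further inputs, where $b$ is odd and $k=a+b$. Fixing $(b+1)/2$ inputs makes $P$ affine, so its exponent is at least $2/(b+1)$ by Proposition~\ref{prop:guess}. Also, $P$ has a nonzero Fourier coefficient on a set of size $a+1$. For $m=cn$, Lemma~\ref{lem:kikuchi} with $h=\lceil(a+1)/2\rceil$ shows that its exponent is at least $2/a-o(1)$ as $c\to\infty$. The larger of $2/(b+1)$ and $2/a$ is at least $4/(k+1)$. This is asymptotically twice the exponent of Theorem~\ref{thm:main} at the same stretch.

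\end{document}
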